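# Entropic force and relative entropy on an arbitrary screen

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the entropy postulate $\Delta S=2\pi m\Delta x$ for a free scalar field, taking as the entropy the relative entropy of a coherent wave packet. The screen may be any compact smooth surface bounding a region of a static slice, in flat or curved spacetime, and it need not be a horizon. The relative error is of first order in the distance from the screen, uniformly in the mass and in the profile of the packet. This order is optimal. The entropic force proposed by Myung and Kim for the entanglement system follows as a special case. We also obtain a Bekenstein-type bound and its converse in curved spacetime.

## 1 Introduction

Thermodynamic accounts of gravity need a rule for the entropy associated with matter near a surface. Jacobson [1] used the boost energy of a local Rindler horizon. Verlinde [2] postulated a change $2\pi m\Delta x$ when a mass $m$ is displaced by $\Delta x$ near a holographic screen. Myung and Kim [3] observed that three candidate screens around a Schwarzschild black hole have the same temperature on the stretched horizon. By analogy, they proposed an entropic force for a free scalar field entangled across a sphere in flat space. Verlinde's postulate was an input to their argument.

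The role of entanglement was examined further in [4,5]. An and Cheng [6] obtained the inertial force outside a Killing horizon by assuming that Casini's form of the Bekenstein bound [7] is saturated. For a plane in flat space, the Bisognano–Wichmann theorem [8] gives the relative entropy of a coherent state exactly, as $2\pi\int xT_{00}$ [9,10]. Exact results also exist for Killing horizons [11] and for a massless field in a ball [12], and the massive interval has recently been studied in [13].

This leaves the question of *whether the Rindler formula holds near a screen with no symmetry, and with what error.* It has long been expected to hold [14]. The expectation is supported by high-energy limits [15] and by perturbation theory [16]. The closest rigorous result we know is due to Hollands [17], who extended a method of Fredenhagen [18]. It applies to any quantum field theory in Minkowski space and to a unitary excitation within a distance $\ell$ of a boundary point. Its error bound decays more slowly than $\sqrt{\ell/R}$, where $R$ is a curvature radius, and involves a stretched exponential moment of the boost energy. More recently, Hollands, Longo and Morsella [19] proved $S\le2\pi RE$ for localized wave packets in flat space, and Chialastri, Minz and Sanders [20] bounded relative entropies using larger and smaller regions. To give explicit answers, these bounds need a comparison region whose modular Hamiltonian is known. A general curved spacetime has none.

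In this work we show that, for a packet near any compact smooth screen,

$$
\Big|S_V-2\pi\int_V x\,T_{00}\Big|\le C\int_V x^2\,T_{00}. \tag{1}
$$

Here $V$ is the region on either side of the screen and $x$ is the proper distance from it. The constant $C$ is independent of the packet and of the mass. The method is a comparison principle: if the Hamiltonians along an angular foliation of the Euclidean section are monotone, they bound the modular Hamiltonian. We construct two such foliations near every screen, one for each direction of (1). Our results concern coherent states of a free field. In that respect they are narrower than [17].

## 2 Entropic force

We set $\hbar=c=k_B=1$ and $G=l_{pl}^2$. The two relations used in [2,3] are

$$
\Delta S=2\pi m\,\Delta x,\qquad F\,\Delta x=T\,\Delta S. \tag{2}
$$

A static screen of radius $R$ outside a black hole with horizon radius $r_{EH}=2GM$ is assigned the temperature

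$$
T_{HS}=\frac{GM}{2\pi R^2\sqrt{1-r_{EH}/R}}. \tag{3}
$$

On the stretched horizon $R=r_{EH}+l_{pl}^2/r_{EH}$, both (3) and the Tolman temperature equal $1/4\pi l_{pl}$ to leading order, so that $F=m/2l_{pl}$. Replacing $l_{pl}$ by a cutoff $b$, Myung and Kim proposed

$$
F_{ENT}=2\pi mT_{ENT}\simeq\frac{m}{2b} \tag{4}
$$

for the entanglement system. We shall derive the first relation in (2), together with $T_{ENT}$, in the continuum theory. The second relation remains the definition of the force.

## 3 Entanglement system

Consider a smooth Riemannian manifold, the Euclidean section, with an isometric reflection that fixes a hypersurface $\Sigma$ and exchanges two connected halves. Let $\mathcal M$ be one half, including its boundary $\Sigma$. Let $\mathcal W$ be the completion of the real functions in $C_c^\infty(\mathcal M)$ in the norm

$$
\|U\|^2=\int_{\mathcal M}\big(|\nabla U|^2+m^2U^2\big).
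$$

If $w>0$ is smooth and even under the reflection, integration by parts gives

$$
\|wu\|^2=\int_{\mathcal M}w^2\big(|\nabla u|^2+\mu^2u^2\big),\qquad \mu^2=m^2-\frac{\nabla^2w}{w}. \tag{5}
$$

We allow all masses $m\ge m_0$, where $m_0\geq0$ is such that some smooth even $w_0>0$ satisfies

$$
(m_0^2-\nabla^2)w_0>0. \tag{6}
$$

By (5), this makes $\mathcal W$ a space of locally $H^1$ functions. Every $m_0>0$ is allowed, with $w_0=1$. In the two geometries of [3] we may even take $m_0=0$, with $w_0=(1+|X|^2)^{-1}$ on $\mathbb R^4$ and $w_0=1/r$ on the Schwarzschild section.

Let $f,p\in C_c^\infty(\Sigma)$ be Cauchy data for the field and its momentum. Their energy density is

$$
T_{00}=\tfrac12\big(p^2+|\nabla f|^2+m^2f^2\big).
$$

Let $\Phi\in\mathcal W$ be the extension of $f$ of least norm, and define $\Pi\in\mathcal W$ by $\langle\Pi,U\rangle=\int_\Sigma pU$. Both are orthogonal to the subspace $\mathcal W_0$ of functions vanishing on $\Sigma$. The Gaussian state prepared by $\mathcal M$ is the Fock vacuum over the complexification of $\mathcal W_0^\perp$, with one-particle vectors $\alpha=(\Phi+i\Pi)/\sqrt2$. This construction includes the ground states and purified thermal states of static spacetimes, and the Hartle–Hawking state [21].

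A *screen* is a nonempty compact smooth hypersurface $\mathcal B\subset\Sigma$ separating an open region $V$ from $V'=\Sigma\setminus\overline V$. We write $S_V$ for Araki's relative entropy, on the algebra of $V$, between the coherent state with data $(f,p)$ and the Fock vacuum. It measures the information about the packet that is available in $V$. For data supported in $V$ it is also the modular energy of the packet, that is, its Clausius entropy $\delta Q/T$.

We use the following facts from [10,22]. The entropy $S_V$ is a closed nonnegative quadratic form in $\alpha$. It depends only on the data in $V$, and it increases with $V$. Let $\mathcal H_V$ be the closed real span of the vectors with data supported in $V$. If $\mathcal H_V$ is standard, with modular operator $e^{-K}$, then $S_V=\langle\alpha,K\alpha\rangle$ for $\alpha\in\mathcal H_V$.

We now express this in terms of two orthogonal projections in $\mathcal W$. Let $P$ project onto the functions vanishing on $V'$, and let $1-Q$ project onto those vanishing on $V$. Thus

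$$
\|QU\|^2=\min_{Z=U\text{ on }V}\|Z\|^2,\qquad
\|PU\|^2=\max_{Z\in P\mathcal W}\big(2\langle U,Z\rangle-\|Z\|^2\big). \tag{7}
$$

Since $\mathcal B$ has codimension two in $\mathcal M$, logarithmic cutoffs show that functions supported away from $\mathcal B$ are dense in $\mathcal W$, $P\mathcal W$ and $(1-Q)\mathcal W$. Hence

$$
\mathcal H_V=(P\mathcal W\ominus\mathcal W_0)+iQ\mathcal W .
$$

This subspace is standard. Otherwise there would be a nonzero solution of $\nabla^2U=m^2U$ with vanishing Cauchy data on $V$ or on $V'$, contrary to unique continuation.

For $\alpha\in\mathcal H_V$, the Tomita relation $Je^{-K/2}\alpha=\alpha$ shows that the spectral weight of $\alpha$ at $-k$ is $e^{-k}$ times that at $k$. Therefore $S_V=\langle\alpha,K\tanh(K/2)\alpha\rangle$. The real orthogonal projection onto $\mathcal H_V$ is $\mathsf E=(1+Je^{-K/2})(1+e^{-K})^{-1}$ [23], so $\mathsf Ei\alpha=i\tanh(K/2)\alpha$. On the other hand, $\mathsf Ei(\Phi+i\Pi)=-P\Pi+iQ\Phi$. Squaring, we see that $\tanh^2(K/2)$ acts on $\mathcal H_V$ as $PQP\oplus QPQ$. For data supported in $V$ this gives

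$$
S_V=\langle\Phi,\sigma(PQP)\Phi\rangle+\langle\Pi,\sigma(QPQ)\Pi\rangle,\qquad
\sigma(\lambda)=\sqrt\lambda\,\operatorname{artanh}\sqrt\lambda. \tag{8}
$$

Because $Q\mathcal W_0=0$ and $\sigma(0)=0$, any extension of $f$ may be used for $\Phi$ in (8).

Finally, $\sigma(\lambda)=\int_0^1\lambda(1-t^2\lambda)^{-1}dt$. Consequently $S_V=\int_0^1(I_t+J_t)\,dt$, where

$$
\begin{aligned}
I_t&=\sup_{U\in P\mathcal W}\big(2\langle\Pi,U\rangle-\|U\|^2+t^2\|QU\|^2\big),\\
J_t&=\sup_{U\in Q\mathcal W}\big(2\langle\Phi,U\rangle-\|U\|^2+t^2\|PU\|^2\big).
\end{aligned} \tag{9}
$$

## 4 Entropy of finitely many oscillators

We first prove the comparison principle when $\mathcal W$ consists of paths $u:[0,s]\to\mathbb R^n$ with

$$
\|u\|^2=\int_0^s\big(\dot u^T\mathsf c^{-1}\dot u+u^T\mathsf b\,u\big)\,ds'.
$$

Here $\mathsf b$ and $\mathsf c$ are smooth positive definite matrix functions, which need not commute. The endpoint $s$ plays the role of $V$, and the endpoint $0$ that of $V'$.

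Let $\Lambda_D$ and $\Lambda_N$ be the matrices giving the least value of $\|u\|^2$ for prescribed $u(s)$, with $u(0)=0$ and with $u(0)$ free, respectively. Then $\Lambda_D>\Lambda_N>0$, since a common minimizer would have zero Cauchy data at $0$. Both satisfy the Riccati equation $\dot\Lambda=\mathsf b-\Lambda\mathsf c\Lambda$, and their inverses satisfy it with $\mathsf b$ and $\mathsf c$ exchanged. Equation (9) becomes $S=f^TXf+p^TYp$, with

$$
X=\int_0^1\big(\Lambda_N^{-1}-t^2\Lambda_D^{-1}\big)^{-1}dt,\qquad
Y=\int_0^1\big(\Lambda_D-t^2\Lambda_N\big)^{-1}dt. \tag{10}
$$

This is the usual Gaussian modular Hamiltonian [24]. Put $\mathsf K=X\oplus Y$ and $\mathsf h=\mathsf b\oplus\mathsf c$. We claim that

$$
\dot{\mathsf h}\le0\ \text{on }[0,s]\ \Longrightarrow\ \mathsf K(s)\ge s\,\mathsf h(s),\qquad
\dot{\mathsf h}\ge0\ \text{on }[0,s]\ \Longrightarrow\ \mathsf K(s)\le s\,\mathsf h(s). \tag{11}
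$$

This is a continuous Gaussian counterpart of the chaotic order inequalities of Ando and of Fujii, Furuta and Kamei [25]. We prove it by a maximum principle.

Fix $s$. A constant change of basis, which preserves (11), makes $\Lambda_N=\Lambda_D^{-1}=\operatorname{diag}(\eta_i)$ at this $s$, with $\eta_i=\tanh\kappa_i$. Then $X=Y=\kappa$, where $\kappa=\operatorname{diag}(\kappa_i)$. Differentiating (10) gives

$$
\dot Y_{ij}=\int_0^1\frac{(1-t^2\eta_i^2\eta_j^2)\,\mathsf c_{ij}-(1-t^2)\eta_i\eta_j\,\mathsf b_{ij}}{(1-t^2\eta_i^2)(1-t^2\eta_j^2)}\,dt,
$$

and $\dot X$ is obtained by exchanging $\mathsf b$ and $\mathsf c$. In $\dot Y+\dot X$ the numerator is $(1-\eta_i\eta_j)(1+t^2\eta_i\eta_j)(\mathsf c+\mathsf b)_{ij}$. The integral is evaluated with

$$
\frac{d}{dt}\big(\operatorname{artanh}t\eta_i-\operatorname{artanh}t\eta_j\big)=\frac{(\eta_i-\eta_j)(1+t^2\eta_i\eta_j)}{(1-t^2\eta_i^2)(1-t^2\eta_j^2)}.
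$$

The difference $\dot Y-\dot X$ follows by the replacement $\eta_j\to-\eta_j$. We find

$$
(\dot Y\pm\dot X)_{ij}=(\kappa_i\mp\kappa_j)\coth(\kappa_i\mp\kappa_j)\,(\mathsf c\pm\mathsf b)_{ij}, \tag{12}
$$

where $z\coth z$ is $1$ at $z=0$. The partial fraction expansion of $\coth$ gives

$$
z\coth z=1+\sum_{k\ge1}\frac{2z^2}{z^2+\pi^2k^2}=1+\int_0^\infty(1-\cos zt)\,\frac{\pi\,dt}{2\sinh^2(\pi t/2)}.
$$

This kernel is familiar from modular perturbation theory [16,26]. With $C_t=\cos t\kappa$ and $S_t=\sin t\kappa$, define

$$
\mathcal R_t(A\oplus B)=(C_tAC_t+S_tBS_t)\oplus(C_tBC_t+S_tAS_t),\qquad
\mathcal L=\int_0^\infty(\mathcal R_t-1)\,\frac{\pi\,dt}{2\sinh^2(\pi t/2)}.
$$

The map $\mathcal R_t$ preserves positivity, fixes $\mathsf K$, and multiplies $(B\pm A)_{ij}$ by $\cos t(\kappa_i\mp\kappa_j)$. Hence (12) reads $\dot{\mathsf K}=\mathsf h-\mathcal L\mathsf h$, while $\mathcal L\mathsf K=0$. For $\mathsf Z=\mathsf K-\lambda s\mathsf h$ with constant $\lambda>0$ we obtain

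$$
\dot{\mathsf Z}=(1-\lambda)\mathsf h-\lambda s\,\dot{\mathsf h}+\frac{1}{\lambda s}\mathcal L\mathsf Z. \tag{13}
$$

Suppose that $\dot{\mathsf h}\le0$ and $\lambda<1$. For small $s$ we have $\Lambda_N=s\mathsf b+O(s^2)$ and $\Lambda_D^{-1}=s\mathsf c+O(s^2)$. Thus $\mathsf K=s\mathsf h+O(s^2)$, and initially $\mathsf Z>0$. If $\mathsf Z$ first acquires a null vector $v$ at some $s$, then $v^T\dot{\mathsf Z}v\le0$ there. But $v^T(\mathcal R_t\mathsf Z-\mathsf Z)v\ge0$, so (13) gives $v^T\dot{\mathsf Z}v>0$, a contradiction.

Letting $\lambda\uparrow1$ proves the first part of (11). The second part follows by applying the same argument to $-\mathsf Z$ with $\lambda>1$.

## 5 Entropy on a Euclidean lens

We next carry (11) over to the field theory. A *lens* is a compact Lipschitz domain $\Omega\subset\mathcal M$ bounded by two smooth faces, $\Gamma_0\subset\Sigma$ and $\Gamma_1$, with a common smooth edge. Part of $\Gamma_1$ may lie in $\Sigma$. The lens carries a function $0\le\Theta\le\pi$, smooth away from the edge, with $\Gamma_0=\{\Theta=0\}$ and $\Gamma_1=\{\Theta=\pi\}$. We require the lapse $N=1/|\nabla\Theta|$ to be at most a constant times the distance from the edge.

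The flow of $N^2\nabla\Theta$ then cannot reach the edge in finite time. It identifies the rest of $\Omega$ with $[0,\pi]\times\Gamma_0$, with metric $N^2d\Theta^2+\gamma_\Theta$. Choose $w$ in (5) so that $\mu^2>0$ on all of $\mathcal M$. The part of (5) inside the lens is $\|wu\|_\Omega^2=\int_0^\pi[\mathsf a_\Theta(\partial_\Theta u)+\mathsf b_\Theta(u)]\,d\Theta$, where

$$
\mathsf a_\Theta(u)=\int\frac{w^2\sqrt\gamma}{N}\,u^2,\qquad
\mathsf b_\Theta(u)=\int w^2N\sqrt\gamma\,\big(\gamma^{ij}\partial_iu\,\partial_ju+\mu^2u^2\big).
$$

Let $\mathsf H$ be the Hessian of $\Theta$, let $\nu=N\nabla\Theta$, and put $L\Theta=w^{-2}\nabla\cdot(w^2\nabla\Theta)$. Along the flow,

$$
\partial_\Theta\gamma_{ij}=2N^2\mathsf H_{ij},\qquad
\partial_\Theta\log N=-N^2\mathsf H_{\nu\nu},\qquad
\partial_\Theta\log\frac{w^2\sqrt\gamma}{N}=N^2L\Theta .
$$

Therefore $\mathsf a_\Theta$ is nonincreasing and $\mathsf b_\Theta$ is nondecreasing provided that, for all unit vectors $v\perp\nu$,

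$$
L\Theta\le0,\qquad
L\Theta-2\mathsf H_{\nu\nu}\ge2\mathsf H_{vv},\qquad
L\Theta-2\mathsf H_{\nu\nu}\ge-\nabla\Theta\cdot\nabla\log\mu^2. \tag{14}
$$

We call such a lens *monotone*. For data on a face $\Gamma$, set

$$
\mathcal E_\Gamma=\pi\int_\Gamma N\big(p^2+w^2|\nabla(f/w)|^2+\mu^2f^2\big). \tag{15}
$$

**Comparison principle.** *Let $\Omega$ be a monotone lens.*

*(a) If $\Gamma_0\subset V$ and the data are compactly supported in $\Gamma_0$, then $S_V\ge\mathcal E_{\Gamma_0}$.*

*(b) If $\Gamma_0\subset V'$ and the data are compactly supported in an open subset of $\Sigma$ contained in $V\cap\Gamma_1$, then $S_V\le\mathcal E_{\Gamma_1}$.*

Since $S_V$ increases with $V$, we may take $V=\Gamma_0$ in (a) and $V'=\Gamma_0$ in (b). Define $P^\Omega$, $Q^\Omega$, $S^\Omega$, $I_t^\Omega$ and $J_t^\Omega$ by (7)–(9) on $H^1(\Omega)$ with norm $\|\cdot\|_\Omega$. The face carrying the data plays the role of $V$, and the other face that of $V'$. We choose the extension $\Phi$ with support in $\Omega$. The proof has two steps.

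*Removing the exterior.* Functions on $\Omega$ that vanish on $\Gamma_1$ extend by zero to $\mathcal M$ with the same norm. Also, restriction $U\mapsto U_\Omega$ does not increase the norm, since $\mu^2>0$.

In case (a), a trial function for $I_t^\Omega$ extends by zero to one for $I_t$. The first two terms in (9) are unchanged, and the third does not decrease, by (7). Given a trial function $U$ for $J_t^\Omega$, let $\tilde U\in\mathcal W$ represent the functional $Z\mapsto\langle U,Z_\Omega\rangle_\Omega$. Then $\tilde U\in Q\mathcal W$, its pairing with $\Phi$ is unchanged, and

$$
\|\tilde U\|\le\|U\|_\Omega,\qquad \|P\tilde U\|\ge\|P^\Omega U\|_\Omega .
$$

Thus $S_V\ge S^\Omega$.

In case (b), put $e=\|U\|^2-\|U_\Omega\|_\Omega^2\ge0$. If $U\in P\mathcal W$, then $U_\Omega$ is a trial function for $I^\Omega_t$. Replacing $U$ by $Q^\Omega U_\Omega$ inside the lens leaves its values on $V$ unchanged, so

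$$
\|QU\|^2\le\|Q^\Omega U_\Omega\|_\Omega^2+e.
$$

If $U\in Q\mathcal W$, then $U$ is orthogonal to the zero extensions above, so $U_\Omega$ is a trial function for $J^\Omega_t$. Maximizing in (7) separately inside and outside the lens gives

$$
\|PU\|^2\le\|P^\Omega U_\Omega\|_\Omega^2+e.
$$

In both suprema the linear term is unchanged, and the exterior contributes at most $-(1-t^2)e\le0$. Thus $S_V\le S^\Omega$.

*Reducing to finitely many oscillators.* Choose increasing finite-dimensional spaces $E_j\subset C_c^\infty(\Gamma_0)$ with dense union and with $f/w\in E_1$. Let $\mathcal W_j=wH^1([0,\pi];E_j)$, and let $P_j,Q_j$ be its two projections, extended by zero on $\mathcal W_j^\perp$. We now choose $\Phi\in\mathcal W_1$. The union of the $\mathcal W_j$ is dense in $H^1(\Omega)$, and the same holds with a Dirichlet condition on either face. Hence $P_j\to P^\Omega$ and $Q_j\to Q^\Omega$ strongly. Continuous functions of $P_jQ_jP_j$ and $Q_jP_jQ_j$ then converge strongly as well.

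On $\mathcal W_j$ we may apply (11) with $\mathsf c=\mathsf a^{-1}$. On the face carrying the data,

$$
\sup_{z\in E_j}\Big(2\int pwz-\mathsf a(z)\Big)\ \uparrow\ \int Np^2\qquad(j\to\infty). \tag{16}
$$

In case (b) take $s=\Theta$, so that $\dot{\mathsf h}\ge0$. By (11) and (16), the entropy in $\mathcal W_j$ is at most $\mathcal E_{\Gamma_1}$. Replace $\sigma$ by $\min(\sigma,k)$ in (8), let $j\to\infty$, and then let $k\to\infty$. This gives $S^\Omega\le\mathcal E_{\Gamma_1}$.

In case (a) take $s=\pi-\Theta$, so that $\dot{\mathsf h}\le0$. We may assume $S^\Omega<\infty$. Let $\chi:[0,1]\to[0,1]$ be continuous and vanish near $1$, and set

$$
\Phi_j=\chi(P_jQ_jP_j)\Phi,\qquad \Pi_j=\chi(Q_jP_jQ_j)Q_j\Pi .
$$

The entropy $S_j$ of these vectors in $\mathcal W_j$ converges to (8) with $\chi^2\sigma$ in place of $\sigma$, which is at most $S^\Omega$. Fix $Z\in\mathcal W_k$ with boundary value $wz$ on $\Gamma_0$. For $j\ge k$, (11) implies

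$$
\frac{S_j}{\pi}\ge2\mathsf b_0(\Phi_j/w,f/w)-\mathsf b_0(f/w)+2\langle\Pi_j,Z\rangle_\Omega-\mathsf a_0(z).
$$

The right side is continuous in $(\Phi_j,\Pi_j)$, as one sees by moving the derivatives onto $f/w$ and using the trace theorem. Let $j\to\infty$, and then let $\chi\uparrow1$ on $[0,1)$. The vectors converge to $\Phi$ and $\Pi$, because finite entropy excludes spectral weight at $1$. Taking the supremum over $z$ and using (16) gives $S^\Omega\ge\mathcal E_{\Gamma_0}$. This proves the comparison principle.

## 6 Entropy near an arbitrary screen

We now construct two monotone lenses with $N=x+O(x^2)$ near $\mathcal B$. Let $x$ be the signed distance from $\mathcal B$ in $\Sigma$, positive in $V$, and let $\tau$ be the distance from $\Sigma$. In Gaussian coordinates, reflection symmetry gives

$$
g=g_0+\tau^2g_1,\qquad g_0=d\tau^2+dx^2+q_{AB}(x,y)\,dy^Ady^B, \tag{17}
$$

with $g_1$ smooth. We write $z=x+i\tau$ and $\Delta_2=\partial_x^2+\partial_\tau^2$.

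*The weight.* We first choose $w$ to cancel the mean curvature of the screen. We need a smooth even $w>0$ such that

$$
(m_0^2-\nabla^2)w>0\ \text{ on }\mathcal M,\qquad \partial_x\big(w^2\sqrt q\big)=0\ \text{ on }\Sigma\text{ near }\mathcal B. \tag{18}
$$

Put $\Psi_1=8-10\log(1+|z|^2)$. This is larger than $-\tau^2$ for $|z|\le1$ and smaller at $|z|=2$. Take $\min(-\tau^2,\Psi_1)$ for $|z|\le2$ and $\Psi_1$ outside, and smooth the result with a narrow radial mollifier. We obtain a function $\Psi$, even in $\tau$ and equal to a constant minus $\tau^2$ near $0$, with

$$
-\Delta_2\Psi\ge c(1+|z|)^{-4},\qquad |\partial^k\Psi|\le C(1+|z|)^{-k}\quad(k=1,2).
$$

Define $v(x,y)$ by $v(0,y)=0$ and $\partial_x(w_0^2e^{2v}\sqrt q)=0$ at $\tau=0$. Let $\chi_0$ and $\chi_1$ be radial cutoffs equal to $1$ near $0$, supported in the coordinate tube and in the unit disc, respectively. Set

$$
w=w_0e^\phi,\qquad \phi=v\,\chi_1(z/h)+Ah\,\chi_0(z)\Psi(z/h).
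$$

The second condition in (18) holds by construction.

For the first, put $t=|z|/h$ and consider the region where $\chi_0=1$. Since $v=O(x)$, the first term of $\phi$ contributes $O(1/h)$ to $\Delta_2\phi$, and only for $t\le1$. We can therefore fix $A$, independently of $h$, so that $-\Delta_2\phi\ge h^{-1}(1+t)^{-4}$. Both $|\nabla\phi|$ and $\nabla^2\phi-\Delta_2\phi$ are $O((1+t)^{-1})$. By (6),

$$
m_0^2-\frac{\nabla^2w}{w}\ge c_0+\frac{1}{h(1+t)^4}-\frac{C}{1+t}
$$

with $c_0>0$. The first term dominates the last for large $t$, and the second dominates it for the remaining $t$ once $h$ is small. Where $\chi_0\ne1$, we have $\phi=O(h\log(1/h))$ in $C^2$, with fixed compact support. Hence (18) holds for small $h$. We fix this $w$, which does not depend on $m$.

*A planar lens.* Choose a smooth bounded convex domain $D$ in the upper half plane whose boundary has one flat piece, containing $[-1,2]$. Let the boundary curvature $\varkappa$ be positive elsewhere and monotone near the two ends of that piece. The outward normal $n$ then satisfies

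$$
\varkappa\ge c\,|n_x|. \tag{19}
$$

Near the ends this follows from $|n_x|\le\int\varkappa\,ds$, and away from them from compactness.

Let $z=Z(\zeta)$ map the strip $\zeta=\rho+i\vartheta$, $0<\vartheta<\pi$, conformally onto $D$, taking the real axis to $(0,1)$. It is smooth up to both edges, with $Z'\neq0$. By Schwarz reflection, $Z$ is analytic in $e^\zeta$ near $z=0$ and in $e^{-\zeta}$ near $z=1$, with nonzero linear terms. Thus $|Z'|$ and the distance $d$ from $z$ to $\{0,1\}$ are both comparable to $\operatorname{sech}\rho$, and the higher derivatives of $Z$ are $O(\operatorname{sech}\rho)$.

The function $k_0=\partial_\vartheta\log|Z'|$ measures the curvature of the level lines and is bounded and harmonic (compare [27]). The function $\partial_\vartheta x$ is also bounded and harmonic. Both vanish at $\vartheta=0$. At $\vartheta=\pi$ they equal $|Z'|\varkappa$ and $|Z'|n_x$. The maximum principle with (19), and the Poisson kernel of the strip, give

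$$
k_0\ge c\,|\partial_\vartheta x|,\qquad k_0\ge c\,\operatorname{sech}\rho\,\sin\vartheta. \tag{20}
$$

Let $\psi$ solve $\Delta_2\psi=-1$ in $D$ with zero boundary values, and put $\theta=\vartheta+\epsilon\psi$. In the strip, the derivatives of $\psi$ are $O(\operatorname{sech}\rho)$. The derivatives $\psi_\rho$ and $\psi_{\rho\rho}$ vanish on both edges, so they are $O(\operatorname{sech}\rho\sin\vartheta)$, and hence $O(k_0)$.

Let $k$ be the Hessian of $\theta$ in the $z$ plane, evaluated on the unit tangent to a level line. Then

$$
|Z'|^2k=\theta_\vartheta k_0+\theta_\rho\,\partial_\rho\log|Z'|
+\frac{\theta_\vartheta^2\theta_{\rho\rho}-2\theta_\rho\theta_\vartheta\theta_{\rho\vartheta}+\theta_\rho^2\theta_{\vartheta\vartheta}}{\theta_\rho^2+\theta_\vartheta^2}
=k_0\big(1+O(\epsilon)\big).
$$

Likewise $|Z'|^2\theta_x=\theta_\vartheta x_\vartheta+\theta_\rho x_\rho=O(k_0)$. Fix a small $\epsilon>0$. Then $\theta_\vartheta>0$, so $\theta$ runs from $0$ to $\pi$, and

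$$
\Delta_2\theta=-\epsilon,\qquad k\ge c|\theta_x|,\qquad |\partial\theta|\asymp d^{-1},\qquad|\partial^2\theta|\le Cd^{-2}. \tag{21}
$$

Near $z=0$, the difference $\theta-\arg z$ is smooth.

*The curved lenses.* For small $\ell$, define

$$
\Omega_\pm=\big\{(\pm x/\ell,\tau/\ell)\in\overline D\big\}\times\mathcal B,\qquad
\Theta=\theta(\pm x/\ell,\tau/\ell).
$$

Since $\tau/\ell\le d$, both $\tau|\partial\Theta|$ and $\tau^2|\partial^2\Theta|$ are bounded uniformly in $\ell$. By (17), replacing $g$ by $g_0$ changes the connection by $O(\tau)$ and the adapted orthonormal frames by $O(\tau^2)$. It therefore changes each term of (14) by $O(1)$.

For $g_0$, the Hessian has no components mixing the $z$ plane with $\mathcal B$. In the plane, its diagonal entries are $k/\ell^2$ along the level line and $-(\epsilon+k)/\ell^2$ along $\nu$. Along $\mathcal B$ it equals $\frac12\Theta_x\partial_xq_{AB}$, which is $O(k/\ell)$ by (21). The trace of this last block cancels in $L\Theta$, up to $O(1)$, by (18). Evenness gives $\partial_\tau w=O(\tau)$ and $\partial_\tau\log\mu^2=O(\tau)$. For small $\ell$ we obtain

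$$
\begin{aligned}
L\Theta&=-\epsilon/\ell^2+O(1),&\qquad L\Theta-2\mathsf H_{\nu\nu}&=(\epsilon+2k)/\ell^2+O(1),\\
2\mathsf H_{vv}&\le2k/\ell^2+O(1),&\qquad |\nabla\Theta\cdot\nabla\log\mu^2|&\le Ck/\ell+O(1).
\end{aligned}
$$

These estimates are uniform in $m\ge m_0$, because $\mu^2$ is $m^2-m_0^2$ plus a fixed positive function. Hence one small $\ell$ makes both lenses monotone for all masses.

The collar $0<x<\ell$ is the face $\Gamma_0$ of $\Omega_+$. It also lies in the face $\Gamma_1$ of $\Omega_-$, whose face $\Gamma_0$ lies in $V'$. For data compactly supported in $0<x<\delta$, with $\delta\le\ell/2$, the comparison principle places $S_V$ between two expressions of the form (15). In both, $N=x+O(x^2)$.

The expression multiplying $N$ in (15) is

$$
2T_{00}-\nabla(f^2)\cdot\nabla\log w+\big(|\nabla\log w|^2-\nabla^2w/w\big)f^2.
$$

Replace $N$ by $x$ and integrate the middle term by parts. This gives

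$$
\Big|\mathcal E_\Gamma-2\pi\int xT_{00}\Big|\le C\int\big(x^2T_{00}+f^2\big).
$$

For small $\delta$, the identity $\int f^2(1+x\,\partial_x\log\sqrt q)=-2\int xf\,\partial_xf$ yields the Hardy inequality $\int f^2\le16\int x^2(\partial_xf)^2$. This absorbs the term $f^2$ and proves (1) for such data.

If the data do not vanish near $\mathcal B$, multiply them by logarithmic cutoffs $\chi_j(|x|)$ that vanish near $0$, tend to $1$, and satisfy $\int_0^\infty x\chi_j'^2\,dx\to0$. The resulting one-particle vectors converge to $\alpha$. By the estimate just proved, they are Cauchy for the closed form $S_V$. All terms of (1) therefore converge.

Consequently, we have the main result.

**Theorem 1.** *For every screen $\mathcal B=\partial V$ there are $\delta,C>0$ such that*

$$
\Big|S_V-2\pi\int_Vx\,T_{00}\Big|\le C\int_Vx^2\,T_{00}
$$

*for all $m\ge m_0$ and all smooth compactly supported data that vanish in $V$ at distances $x\ge\delta$. For $m_0>0$, the constants depend only on $m_0$ and on the Euclidean metric in a neighbourhood of $\mathcal B$.*

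The weight $x^2$ cannot in general be replaced by $o(x^2)$. For a massless field in a flat ball of radius $R$, with $f=0$, one has $S_V=\frac\pi R\int(R^2-r^2)T_{00}$ [12]. This is exactly $2\pi\int xT_{00}-\frac\pi R\int x^2T_{00}$.

## 7 Entropy far from the screen

The comparison principle also controls packets anywhere in a bounded region. Suppose that $m_0>0$ and that $V$ is connected with compact closure. Take $w=1$, and let $x$ denote the distance from $\mathcal B$ throughout $V$.

Any lens with $|\mathsf H|\le C|\nabla\Theta|^2$ can be made monotone. As in the convexification of a Carleman weight, replace $\Theta$ by $\pi(1-e^{-A\Theta})/(1-e^{-A\pi})$. Up to a positive factor, this subtracts $A|\nabla\Theta|^2$ from both $L\Theta$ and $\mathsf H_{\nu\nu}$ and leaves $\mathsf H_{vv}$ unchanged. Thus (14) holds for large $A$, independently of $m$. The lapse changes by a factor bounded above and below.

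For a lower bound, let $\varrho$ be smooth, positive in $V$, and equal to $x$ near $\mathcal B$. Use the thin lens $0\le\tau\le\epsilon\varrho$ with $\Theta=\pi\tau/(\epsilon\varrho)$. It satisfies the Hessian bound, with $\Gamma_0=V$ and $N\asymp x$. Part (a) gives $S_V\ge c\int xT_{00}$ for data supported in $V$.

For an upper bound near a given point of $V$, choose a chart of $\Sigma$, diffeomorphic to Euclidean space, that contains this point and a point of $V'$. Above the chart, take a thin smooth convex body whose flat bottom contains neighbourhoods of both points. Let $\Gamma_0\subset V'$ be a small disc about the second point. The body and the disc are diffeomorphic to the unit ball and its lower boundary hemisphere. Pull back the function

$$
\Theta=\frac\pi2+\arctan\frac{2X_n}{1-|X|^2}.
$$

Its gradient is comparable to the inverse distance from the equator, and its Hessian satisfies the required bound. Part (b) gives $S_V\le C\int T_{00}$ for data supported near the given point.

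Now cover $\overline V$ by the collar of Theorem 1 and finitely many such neighbourhoods, and use a partition of unity. The pieces can be summed because $\sqrt{S_V}$ is a seminorm. The derivatives of the partition are controlled by $f^2\le2T_{00}/m_0^2$. Data that reach $\mathcal B$ are handled by the cutoffs of Section 6. We obtain the following.

**Theorem 2.** *If $m_0>0$ and $V$ is connected with compact closure, there is a constant $C$ such that, for all $m\ge m_0$ and all smooth compactly supported data,*

$$
C^{-1}\int_Vx\,T_{00}\le S_V\le C\int_Vx\,T_{00}. \tag{22}
$$

In particular, $S_V\le CR_{\rm in}\int_VT_{00}$, where $R_{\rm in}$ is the inradius. The constant is not the explicit $2\pi$ of [19]. In return, the bound holds in curved spacetime, needs no boundary term, and has a converse in (22).

## 8 Entropic force on an arbitrary screen

We return to (2). Write the volume element near the screen as $\mathcal J\,dx\,dA$. Choose a smooth real profile $\varphi(x,y)$ supported in $|x|<x_0$, where $2x_0<\delta$, with

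$$
\int\varphi^2\,dx\,dA=1,\qquad\int x\varphi^2\,dx\,dA=0,\qquad\int(\partial_x\varphi)^2\,dx\,dA=\xi^{-2}.
$$

Take $f=0$ and $p=\sqrt{2m/\mathcal J}\,\varphi(x-x_0,y)$. This packet has energy exactly $m$, mean distance $x_0$ and width $\xi$. It describes a mass at rest when $m\xi\gg1$, although the estimates below do not require this.

By Theorem 1, the remainder $\mathcal D(p,p)=S_V-2\pi\int xT_{00}$ is a quadratic form bounded by $\frac C2\|xp\|_{L^2}^2$. Polarization gives $|\mathcal D(p,p')|\le\frac C2\|xp\|_{L^2}\|xp'\|_{L^2}$. Taking $p'=p$ and then $p'=\partial p/\partial x_0$ at fixed profile, we find

$$
|S_V-2\pi mx_0|\le2Cm\,x_0^2,\qquad
\Big|\frac{dS_V}{dx_0}-2\pi m\Big|\le8Cm\,\frac{x_0^2}{\xi}. \tag{23}
$$

This is the entropy postulate, in both finite and differential form. When the packet moves toward the screen by $\Delta x$, an observer in $V$ loses $2\pi m\Delta x$ of information about it. For $\xi$ comparable to $x_0$, the relative error is $O(x_0)$, however large $mx_0$ may be.

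Following [15], define the entanglement temperature as energy divided by relative entropy. Then

$$
T_{ENT}=\frac{m}{S_V}=\frac{1+O(x_0)}{2\pi x_0},\qquad
F_{ENT}=T_{ENT}\frac{dS_V}{dx_0}=\frac{m}{x_0}\Big[1+O\Big(\frac{x_0^2}{\xi}\Big)\Big]. \tag{24}
$$

The stretched horizon of [3] lies at proper distance $2l_{pl}$ from the event horizon, to leading order. With $\mathcal B$ the bifurcation sphere and $x_0=2l_{pl}$, (24) gives $T=1/4\pi l_{pl}$ and $F=m/2l_{pl}$. With $\mathcal B$ a sphere in flat space and the corresponding distance $x_0=2b$, it gives

$$
T_{ENT}\simeq\frac{1}{4\pi b},\qquad F_{ENT}\simeq\frac{m}{2b},
$$

which is the proposal (4). Here $b$ fixes the position of the packet, and no ultraviolet cutoff is involved. The same values hold for every other screen.

For a static sphere at any $R>r_{EH}$ in the Hartle–Hawking state, (23) can instead be combined with the temperature (3). This gives

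$$
T_{HS}\frac{dS_V}{dx_0}=\frac{GMm}{R^2\sqrt{1-r_{EH}/R}}\Big[1+O\Big(\frac{x_0^2}{\xi}\Big)\Big]. \tag{25}
$$

This is the static-screen force of [3], with the entropy gradient now derived.

## 9 Discussions

We have shown that the relative entropy of a wave packet near any compact smooth screen in a static slice has the Rindler form, with an error of optimal order. The agreement between the stretched horizon and the entanglement system noticed in [3] is an instance of this fact. For the free field, it needs neither a horizon, nor spherical symmetry, nor an equipartition rule.

The result also limits what the entropy postulate can explain. The leading terms of (23) and (24) do not contain the source mass $M$. In (25), $M$ enters only through $T_{HS}$, which has to be supplied separately and in general differs from $T_{ENT}$. We have therefore established the entropy postulate, but we have not derived Newton's law from entanglement.

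Our proofs use coherent states of a free scalar field, a reflection-symmetric Euclidean section, and a fixed background. The constants have not been optimized. Extensions to interacting fields and to screens off a time-symmetric slice remain open.
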